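\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\K{\mathbb K}
\newcommand\I{\mathbb I}
\newcommand\W{\mathcal W}
\newcommand\Ct{\mathcal C}
\newcommand\Lp{\mathbf L}
\DeclareMathOperator\dom{dom}
\DeclareMathOperator\rec{rec}

\title{Composition Series and $K$-Theory of the Wiener--Hopf C$^*$-Algebra of an Arbitrary Convex Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alldridge and Johansen obtained a composition series for the Wiener--Hopf C$^*$-algebra of a convex cone, provided that the faces of the dual cone form a compact set in each dimension. We remove this hypothesis. For every pointed, solid, closed convex cone, the algebra has a finite composition series with liminary subquotients, and we determine its spectrum. If the set of all faces of the dual cone is compact, which always holds up to dimension three, then the algebra is solvable in Dynin's sense and $KK$-contractible. Both properties can fail in every dimension from four on. In fact, every pair of countable Abelian groups is the $K$-theory of the Wiener--Hopf algebra of a four-dimensional cone.
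\end{abstract}

\section{Introduction}

\subsection{The Half-Line}

Compressing convolution by $f\in\Lp^1(\R)$ to $\Lp^2(0,\infty)$ gives the Wiener--Hopf operator $W_f$. Let $\W$ be the C$^*$-algebra generated by these operators, and let $\K$ denote the compact operators. The theory of Gohberg and Krein \cite{GK} can be summarised by the extension
\[
0\longrightarrow\K\longrightarrow\W\longrightarrow\Ct_0(\R)\longrightarrow0\ ,\qquad W_f\longmapsto\hat f\ ,
\]
and by the fact that the Fredholm index is, up to sign, the winding number of the symbol. Thus $\W$ is of type I, it is built from finitely many stably commutative pieces, and its $K$-theory is zero. We shall determine which of these three properties persist in several variables.

\subsection{Convex Cones}

Let $X$ be a Euclidean space of dimension $n\geq1$, with inner product $(x:y)$. Throughout, $\Omega\subset X$ is a closed convex cone which is pointed (it contains no line) and solid (it has interior points). The \emph{Wiener--Hopf algebra} $\W(\Omega)$ is the C$^*$-algebra generated by the operators
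\[
W_f\xi(u)=\int_\Omega f(u-v)\xi(v)\,dv\qquad(f\in\Lp^1(X),\ \xi\in\Lp^2(\Omega))\ .
\]
Following Dynin \cite{Dy1}, a C$^*$-algebra is \emph{solvable} if it has a finite composition series with subquotients of the form $\Ct_0(T)\otimes\K(\mathcal H)$, where $T$ is locally compact Hausdorff.

Muhly and Renault \cite{MR} introduced a groupoid model for $\W(\Omega)$ and used it to find composition series for polyhedral and for symmetric cones. Upmeier \cite{Up} developed the index theory of the symmetric case, and Dynin \cite{Dy2} treated the cones which he called completely tangible. The groupoid model is available for all cones, by work of Nica \cite{Ni} and of Hilgert and Neeb \cite{HN}. However, Nica found a four-dimensional cone for which its unit space cannot be described in terms of faces.

The work closest to ours is that of Alldridge and Johansen \cite{AJ1,AJ2}. Let $P$ be the set of non-empty faces of the dual cone $\Omega^*$, with the Fell topology, and let $P_j$ consist of the faces of codimension $j$. The main theorem of \cite{AJ1} states that \emph{if every $P_j$ is compact}, then $\W(\Omega)$ is solvable, with subquotients stably isomorphic to $\Ct_0(\Sigma_j)$, where
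\[
\Sigma_j=\{(F,y)\mid F\in P_j\,,\ y\in F^\perp\}\ .
\]
As for $K$-theory, it was shown to vanish by Buyukliev \cite{Bu} for certain polyhedral cones, by Alldridge \cite{Al} for all polyhedral cones, and by Sundar \cite{Su} for symmetric cones. We know of no earlier structure theorem valid for all cones, and of no earlier example with non-zero $K$-theory.

Our first result needs no hypothesis on $\Omega$. Let $Y$ be the space of non-empty Fell limits of the sets $x-\Omega$, $x\in X$. For $A\in Y$, let $L(A)=\{x\mid A+x=A\}$ be its lineality space.

\begin{thm}\label{A}
For every $\Omega$, there are ideals $0=I_0\subset I_1=\K\subset\dots\subset I_{n+1}=\W(\Omega)$ such that the following holds.
\begin{enumerate}
\item We have $I_{n+1}/I_n\cong\Ct_0(X)$. For $j<n$, the algebra $I_{j+1}/I_j$ is the closed sum of ideals of the form $\Ct_0(\Sigma)\otimes\K$, where $\Sigma$ is a real vector bundle of rank $j$ over a (possibly empty) locally compact Hausdorff space. In particular, the subquotients are liminary and $\W(\Omega)$ is of type I.
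\item The spectrum of $\W(\Omega)$ is the quotient space of $Y\times X$ in which $(A,y)$ and $(A',y')$ are identified if and only if $A'$ is a translate of $A$ and $y-y'\perp L(A)$.
\item The Fredholm index $K_1(\W(\Omega)/\K)\to\Z$ is surjective.
\end{enumerate}
\end{thm}

The second result gives the subquotients of \cite{AJ1} under a weaker hypothesis. It also contains all the vanishing theorems quoted above.

\begin{thm}\label{B}
Assume that $P$ is compact, as is always the case if $n\leq3$.
\begin{enumerate}
\item For $j<n$, we have $I_{j+1}/I_j\cong\Ct_0(\Sigma_j)\otimes\K$. Thus $\W(\Omega)$ is solvable.
\item The algebra $\W(\Omega)$ is $KK$-contractible, and the Fredholm index $K_1(\W(\Omega)/\K)\to\Z$ is an isomorphism.
\end{enumerate}
\end{thm}

The hypothesis is strictly weaker. If $\Omega^*\subset\R^3$ is the cone over the closed convex hull of the points $e^{i/k}$, $k\geq1$, then its two-dimensional faces accumulate at a ray, so $P_1$ is not compact.

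The third result shows that neither part of Theorem \ref{B} extends to all cones, and that the bound $n\leq3$ is sharp.

\begin{thm}\label{C}
Let $n\geq4$.
\begin{enumerate}
\item For any countable Abelian groups $G_0$ and $G_1$, there is a cone $\Omega\subset\R^n$ with $K_i(\W(\Omega))\cong G_i$ for $i=0,1$. Hence every separable C$^*$-algebra in the UCT class is $KK$-equivalent to the Wiener--Hopf algebra of a cone in $\R^n$.
\item There is a cone $\Omega\subset\R^n$ such that $\W(\Omega)$ has no finite composition series whose subquotients have Hausdorff spectrum. In particular, $\W(\Omega)$ is not solvable.
\end{enumerate}
\end{thm}

Example \ref{explicit} is an explicit semi-algebraic cone in $\R^4$ with $K_1(\W(\Omega))\cong\Z$.

In Section 2, we stratify $Y$ by $\dim L(A)$ and construct local transversals by averaging. This requires no list of the points of $Y$. In Section 3, we study the $K$-theory of $Y$ by means of the point of $A\in Y$ nearest to the origin. Section 4 contains the examples, in which the boundary of $\Omega^*$ has a single two-dimensional face, and its shape varies slowly as this face is approached.

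\section{The Structure of the Wiener--Hopf Algebra}

\subsection{The Groupoid and the Crossed Product}

The closed subsets of $X$ form a compact metrisable space in the Fell topology, in which convergence is that of Painlev\'e and Kuratowski. Hence $Y$ is locally compact and second countable, and the elements of $Y$ meeting a given compact set form a compact set. The space $Y$ is invariant under translations and positive dilations. The word \emph{invariant} will refer to translations. Each $A\in Y$ is closed and convex, and satisfies $A-\Omega=A$. We write $\infty$ for the point $X\in Y$.

We use standard convex analysis from \cite{Ro,RW}. Let $\sigma_A(y)=\sup_{a\in A}(a:y)$ be the support function of $A$, let $\rec A$ be its recession cone, and let $\pi_A$ be the metric projection onto $A$. We write $\langle F\rangle$ for the span of $F$, and $F^*=\{x\mid(x:F)\geq0\}$. For $A\in Y$,
\[
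\dom\sigma_A\subset\Omega^*\ ,\qquad\rec A=-(\dom\sigma_A)^*\ ,\qquad L(A)=(\dom\sigma_A)^\perp\ .
\]
The map $F\mapsto F^*$ is continuous on closed convex cones. If $A_k\to A$ in $Y$, then $\pi_{A_k}\to\pi_A$ pointwise, and every limit of vectors $v_k\in\rec A_k$ lies in $\rec A$.

For a locally closed invariant set $S\subset Y$, let $B(S)=\Ct_0(S)\rtimes X$ be the C$^*$-algebra of the transformation groupoid $S\rtimes X$, and put $B=B(Y)$. Since $X$ is amenable and the orbit of $-\Omega$ is dense, $B$ acts faithfully on $\Lp^2(X)$, with $\varphi\in\Ct_c(Y\times X)$ acting by the integral kernel $\varphi(u-\Omega,v-u)$.

The Wiener--Hopf groupoid is the restriction of $Y\rtimes X$ to the closure of $\{x-\Omega\mid x\in\Omega\}$. By \cite{MR,Ni,HN}, its regular representation at the unit $-\Omega$ has image $\W(\Omega)$. This groupoid is closed in $Y\times X$, so their theorem may be stated as follows:
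\begin{equation}\label{MRN}
\W(\Omega)\text{ is the norm closure of }pBp\,,\text{ where $p$ is multiplication by }1_\Omega\ .
\end{equation}
The resulting Morita equivalence between $\W(\Omega)$ and $B$ is known, see \cite{AJ1,RS}. We need a slightly more precise form of it.

\begin{lem}\label{corner}
The projection $p$ is a full multiplier of $B$, so that $\W(\Omega)=pBp$. The ideal $B'=B(Y\setminus\{\infty\})$ has a multiplier $v$ with $v^*v=1$ and $vv^*=p$.
\end{lem}

\begin{proof}
Fix a unit vector $e$ in the interior of $\Omega$, and let $h(A)=\sup\{t\mid te\in A\}\in(-\infty,\infty]$. Then $h(A+te)=h(A)+t$. We have $h(A)\geq0$ if and only if $0\in A$, and $h(A)=\infty$ if and only if $A=\infty$. The function $h$ is continuous. Indeed, let $A_k\to A$. If $t>h(A)$, then $te\notin A_k$ eventually. If $t<t'<h(A)$, choose $a_k\in A_k$ tending to $t'e$; then $te\in a_k-\Omega\subset A_k$ eventually.

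The change of variables $u\mapsto(u-(u:e)e,\,h(u-\Omega))$ preserves Lebesgue measure. It identifies $\Lp^2(X)$ with $\Lp^2(e^\perp)\otimes\Lp^2(\R)$, and $p$ with $1\otimes1_{[0,\infty)}$. Consider the products of an operator $\theta(h)$, $\theta\in\Ct_c(\R)$, with a convolution along $\R e$ by a function in $\Ct_c(\R)$. They are multipliers of $B'$, act non-degenerately on $B'$, and span a dense subspace of $1\otimes\K(\Lp^2(\R))$. Since the compact operators form an ideal, $1\otimes T$ is a multiplier of $B'$ for every bounded $T$. This applies to $p$, and to $v=1\otimes T$, where $T$ is an isometry of $\Lp^2(\R)$ onto $\Lp^2(0,\infty)$.

Now let $\theta(t)=\min(1,\max(t,0))$ and $\theta_1(t)=\max(0,1-|t|)$. Then $p=\theta(h)+p\,\theta_1(h)$ and $\theta_1(h)B\subset B'$, so $p$ is a multiplier of $B$. The closed ideal generated by $pB$ contains $\theta(h)B$, and hence $\theta(h+t)B$ for all $t$. Since $\theta(h+t)\to1$ strictly as $t\to\infty$, the projection $p$ is full.
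\end{proof}

\subsection{The Strata of the Compactification}

Put
\[
Y_j=\{A\in Y\mid\dim L(A)=j\}\qquad\text{and}\qquad U_j=Y_0\cup\dots\cup Y_{j-1}\ .
\]
If $A_k\to A$, then every cluster point of the subspaces $L(A_k)$ is contained in $L(A)$. So the invariant sets $U_j$ are open, and $L$ is a continuous map from $Y_j$ to the Grassmannian.

Let $q_A$ be the orthogonal projection onto $L(A)^\perp$. A \emph{centre} on a relatively open invariant set $V\subset Y_j$ is a continuous map $c:V\to X$ such that
\[
c(A)\perp L(A)\qquad\text{and}\qquad c(A+x)=c(A)+q_Ax\qquad\text{for all }A\in V\,,\ x\in X\ .
\]

\begin{prop}\label{centres}
\begin{enumerate}
\item Every point of $Y_j$ has an open invariant neighbourhood in $Y_j$ which admits a centre.
\item If $P$ is compact, then $Y_j=\{x-F^*\mid F\in P_j\,,\ x\in\langle F\rangle\}$, and $c(x-F^*)=x$ is a centre on all of $Y_j$.
\end{enumerate}
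\end{prop}

We shall use Nica's theorem that $-F^*\in Y$ for every $F\in P$, see \cite[Prop.~4.6.2]{Ni} or \cite[\S2.2]{AJ1}. For $y\in\Omega^*$, let $F_y$ be the smallest face of $\Omega^*$ containing $y$.

\begin{lem}\label{normal}
Let $a\in A\in Y$ and $\sigma_A(y)=(a:y)$. If $P$ is compact, or if $y$ is an interior point of $\Omega^*$, then $A\subset a-F_y^*$. In the second case, $A=a-\Omega$.
\end{lem}

\begin{proof}
Write $A=\lim A_k$ with $A_k=x_k-\Omega$. Since $\pi_A(a+y)=a$, we have
\[
a_k=\pi_{A_k}(a+y)\to a\qquad\text{and}\qquad y_k=a+y-a_k\to y\ .
\]
The vector $y_k$ lies in the outer normal cone of $A_k$ at $a_k$, which is the face $E_k=\Omega^*\cap(x_k-a_k)^\perp$. Pass to a subsequence with $E_k\to E$. Then $y\in E$, and $A_k\subset a_k-E_k^*$ gives $A\subset a-E^*$. If $P$ is compact, then $E$ is a face, so $F_y\subset E$ and $E^*\subset F_y^*$. If $y$ is interior, then $E_k=\Omega^*$ eventually, so $A\subset a-\Omega\subset A$.
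\end{proof}

The supremum defining $\sigma_A(y)$ is attained if $y$ is in the relative interior of $\dom\sigma_A$ \cite[Th.~23.4, Cor.~23.5.3]{Ro}. In particular, the lemma shows that $Y_0$ is the orbit of $-\Omega$, for every cone $\Omega$.

\begin{proof}[Proof of Proposition \ref{centres}]
(i) Fix $A_0\in Y_j$. We claim that there are a neighbourhood $N$ of $A_0$ in $Y_j$ and a number $R$ such that
\begin{equation}\label{wander}
A\in N\,,\quad A+x\in N\,,\quad x\perp L(A)\qquad\Longrightarrow\qquad|x|\leq R\ .
\end{equation}
Otherwise, there are $A_k\to A_0$ in $Y_j$ and $x_k\perp L(A_k)$ with $A_k+x_k\to A_0$, $|x_k|\to\infty$, and $x_k/|x_k|\to u$. The unit vector $u$ is orthogonal to $L(A_0)$. Take $a\in A_0$, and points $a_k\in A_k$ and $a_k'\in A_k+x_k$ tending to $a$. The segments $[a_k,a_k'-x_k]\subset A_k$ converge to the ray $a-\R_{\geq0}u$. The segments $[a_k',a_k+x_k]\subset A_k+x_k$ converge to the ray $a+\R_{\geq0}u$. So $A_0$ contains the line $a+\R u$, and $u\in L(A_0)$, a contradiction.

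Choose $0\leq\theta\in\Ct_c(Y_j)$, supported in $N$, with $\theta(A_0)>0$. Let $V$ be the union of the translates of $\{\theta>0\}$, and define
\[
c(A)=\int_{L(A)^\perp}x\,\theta(A-x)\,dx\Big/\int_{L(A)^\perp}\theta(A-x)\,dx\ .
\]
If $\theta(A)>0$, the integrands vanish for $|x|>R$, by \eqref{wander}. Since $L$ is continuous, $c$ is defined and continuous on $\{\theta>0\}$. A translation of the variable gives $c(A+x)=c(A)+q_Ax$. So $c$ is defined and continuous on $V$, and is a centre.

(ii) Let $A\in Y$. Choose $y$ in the relative interior of $\dom\sigma_A$, and $a\in A$ with $\sigma_A(y)=(a:y)$. As $F_y$ is a face, it contains $\dom\sigma_A$, so $a-F_y^*\subset A$. By Lemma \ref{normal}, equality holds. Together with Nica's theorem and $L(x-F^*)=F^\perp$, this gives the description of $Y_j$. The support function of $x-F^*$ has domain $F$ and equals $(x:\cdot)$ there. So it determines $F$ and $x\in\langle F\rangle$, and only the continuity of $c$ remains to be proved.

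Let $A_k=x_k-F_k^*\to A=x-F^*$ in $Y_j$. Then $\langle F_k\rangle\to\langle F\rangle$. Any cluster point $E$ of $(F_k)$ satisfies $E\subset\Omega^*\cap\langle F\rangle=F$ and $-E^*\subset\rec A=-F^*$. Hence $F_k\to F$. Choose $a_k\in A_k$ tending to $x$. After projecting, we may assume $a_k\in\langle F_k\rangle$, so that $d_k=x_k-a_k\in F_k^*\cap\langle F_k\rangle$. Suppose that $|d_k|\geq\varepsilon>0$ along a subsequence. We may assume that $\varepsilon d_k/|d_k|\to d\in F^*\cap\langle F\rangle$. By convexity, $a_k+\varepsilon d_k/|d_k|\in A_k$, so $x+d\in A$ and $d\in-F^*$. Then $d\in F^\perp\cap\langle F\rangle=0$, although $|d|=\varepsilon$. Therefore $d_k\to0$ and $x_k\to x$.
\end{proof}

\begin{rem}
Condition \eqref{wander} is the Cartan condition of Palais \cite{Pa}, taken modulo stabilisers. For its connection with the local structure of crossed products, see an Huef \cite{aH}. The description of $Y$ as a set in part (ii) is proved in \cite{AJ1} when all $P_j$ are compact. For compact $P$, it is the counterpart for cones of a theorem of Walsh on horofunctions of normed spaces \cite[Th.~1.2]{Wa}, and should be attributed to him.
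\end{rem}

\subsection{Local Transversals and the Spectrum}

For $A\in Y$ and $y\in X$, let $\varrho^{A,y}$ be the representation of $B$ on $\Lp^2(L(A)^\perp)$ given by
\[
\varrho^{A,y}(\varphi)\xi(u)=\int_X\varphi(A+u,x)\,e^{-2\pi i(x:y)}\,\xi(u+q_Ax)\,dx\ .
\]
It is the irreducible representation induced from the point $A$ and the character of its stabiliser $L(A)$ defined by $y$.

\begin{prop}\label{local}
Let $j<n$, and let $c$ be a centre on $V\subset Y_j$. Put $Q=c^{-1}(0)$ and $\Sigma=\{(A,y)\mid A\in Q\,,\ y\in L(A)\}$. Then $B(V)\cong\Ct_0(\Sigma)\otimes\K$.
\end{prop}

\begin{proof}
The map $(A,u)\mapsto A+u$ is a homeomorphism of $\{(A,u)\mid A\in Q\,,\ u\perp L(A)\}$ onto $V$, with inverse $A'\mapsto(A'-c(A'),c(A'))$. So the elements of $V\rtimes X$ are parametrised homeomorphically as
\[
(A+u,\ v-u+w)\ ,\qquad A\in Q\,,\quad u,v\in L(A)^\perp\,,\quad w\in L(A)\ .
\]
Let $Q'\subset Q$ be an open set over which $L(A)$ and $L(A)^\perp$ have continuous orthonormal frames. The part of the groupoid over $Q'$, with its Haar system, is the product of the space $Q'$, the group $\R^j$, and the pair groupoid of $\R^{n-j}$. Fourier transformation in $w$ identifies its C$^*$-algebra with $\Ct_0(Q'\times\R^j)\otimes\K(\Lp^2(\R^{n-j}))$, and the point evaluations are the $\varrho^{A,y}$.

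By a partition of unity on $Q$, the family $(\varrho^{A,y})_{(A,y)\in\Sigma}$ identifies $B(V)$ with the algebra of compact operators of the locally trivial Hilbert bundle $(\Lp^2(L(A)^\perp))_{(A,y)\in\Sigma}$. A locally trivial bundle of separable infinite-dimensional Hilbert spaces over a paracompact space is trivial \cite{DD}, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A} (i) and (ii)]
Let $I_j=pB(U_j)p$. Since $U_1=Y_0$ is a single free open orbit, $I_1=\K(\Lp^2(\Omega))$. By Lemma \ref{corner}, $I_j=vB(U_j)v^*$ for $j\leq n$. Hence $I_{j+1}/I_j\cong B(Y_j)$ for $j<n$. The multiplier $p$ acts as the identity on $B/B'=\mathrm C^*(X)$, so $I_{n+1}/I_n\cong\Ct_0(X)$. Now (i) follows from Propositions \ref{centres} (i) and \ref{local}.

For (ii), we use Williams's description of the primitive ideals of a second countable Abelian transformation group \cite[Th.~8.39]{Wi}. It states that $(A,y)\mapsto\ker\varrho^{A,y}$ is a topological quotient map of $Y\times X$ onto the primitive ideal space of $B$, and that two pairs have the same image exactly when the orbit closures agree and the characters agree on the stabiliser. In the domain of a centre, the orbits are the fibres of $A\mapsto A-c(A)$. So all orbits are locally closed in $Y$, and distinct orbits have distinct closures. Finally, $B$ is of type I, and it has the same spectrum as its full corner $\W(\Omega)$.
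\end{proof}

\begin{proof}[Proof of Theorem \ref{B} (i)]
Apply Proposition \ref{local} to the centre of Proposition \ref{centres} (ii). The map $F\mapsto-F^*$ is a homeomorphism of $P_j$ onto $Q$, and it identifies $\Sigma_j$ with $\Sigma$.

It remains to see that $P$ is compact for $n\leq3$. For $n\leq2$, it is finite. For $n=3$, consider a planar base of $\Omega^*$. Its extreme points form a closed set. The lengths of a sequence of distinct edges tend to zero, so such a sequence accumulates only at extreme points.
\end{proof}

\begin{rem}
The topology in Theorem \ref{A} (ii) is in general finer than the one stated in the preprint version of \cite{AJ1}, where an open set meeting one stratum contains all the preceding strata. For the quarter plane, $\W(\Omega)=\W\otimes\W$ has spectrum $(\{*\}\cup\R)^2$, and the open set $(\{*\}\cup(0,1))^2$ is not of that form.
\end{rem}

\section{$K$-Theory and Indices}

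\subsection{The Nearest Point Map}

Write $K_c^*(S)=K_*(\Ct_0(S))$. Connes's Thom isomorphism \cite{Co} gives $K_i(B(S))\cong K_c^{i+n}(S)$, naturally with respect to equivariant morphisms. By Lemma \ref{corner}, we obtain isomorphisms
\begin{equation}\label{thom}
K_i(I_j)\cong K_c^{i+n}(U_j)\ ,\qquad\text{in particular}\qquad K_i(\W(\Omega))\cong K_c^{i+n}(Y)\ ,
\end{equation}
compatible with the inclusions. This reduction to topology is due to Renault and Sundar \cite{RS}, and is also used in \cite{Su}. The problem is to compute $K_c^*(Y)$. To do so, we consider
\[
\Phi:Y\to\Omega^*\ ,\qquad\Phi(A)=-\pi_A(0)\ .
\]
We have $\Phi(A)=y$ if and only if $0\in A+y$ and $\sigma_{A+y}(y)=0$. In particular, $\Phi(A)\in\dom\sigma_A\subset\Omega^*$. The map $\Phi$ is continuous, and it is proper because $|\Phi(A)|$ is the distance from $0$ to $A$.

For $F\in P$, let
\[
Y^F=\{A\in Y\mid\dom\sigma_A\subset F\}=\{A\in Y\mid-F^*\subset\rec A\}\ .
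\]
This set is closed and invariant. For any closed invariant $S\subset Y$ and $y\in\Omega^*$, define the compact sets
\[
S(y)=\{A\in S\mid0\in A\,,\ \sigma_A(y)=0\}\qquad\text{and}\qquad S[y]=S(y)\cap Y^{F_y}\ .
\]
Thus $S(y)$ is the translate by $y$ of the fibre $S\cap\Phi^{-1}(y)$.

\begin{prop}\label{VB}
Let $S\subset Y$ be closed and invariant, and let $T\subset\Omega^*$ be locally closed. If $S[y]$ is non-empty and contractible for every $y\in T$, then
$\Phi^*:K_c^*(T)\to K_c^*(S\cap\Phi^{-1}(T))$ is an isomorphism.
\end{prop}

The proof needs two lemmas. The first is a version of the classical Vietoris--Begle theorem. Since $Y$ may be infinite-dimensional, we include the standard bisection argument, which uses only that the base is finite-dimensional.

\begin{lem}\label{bisect}
Let $M$ be a second countable locally compact Hausdorff space, let $T\subset X$ be locally closed, and let $f:M\to T$ be continuous.
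\begin{enumerate}
\item If $K_c^*(f^{-1}(y))=0$ for all $y\in T$, then $K_c^*(M)=0$.
\item If $f$ is proper and $K^*(\{y\})\to K^*(f^{-1}(y))$ is bijective for all $y\in T$, then $f^*:K_c^*(T)\to K_c^*(M)$ is bijective.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Embed $X$ topologically in $[0,1]^n$. For a product $D$ of compact, possibly degenerate, intervals, let $k(D)=K_c^*(f^{-1}(D))$. We prove $k(D)=0$ by induction on $\dim D$, the case of a point being the hypothesis. Suppose $0\neq\xi\in k(D)$, and bisect $D$ across a longest edge. The two halves meet in a box of smaller dimension. By the Mayer--Vietoris sequence, $\xi$ has non-zero restriction to one of them. Repeating this, we find boxes $D_m$ decreasing to a point $y$, such that $\xi$ is non-zero on each. But $\varinjlim k(D_m)=k(\{y\})=0$ by continuity of $K$-theory, a contradiction.

(ii) The mapping cone of $\Ct_0(T)\to\Ct_0(M)$ is commutative. Its spectrum maps continuously to $T$, and the fibre over $y$ is the spectrum of the mapping cone of $\mathbb C\to\Ct(f^{-1}(y))$. Now apply (i).
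\end{proof}

\begin{lem}\label{flow}
For closed invariant $S\subset Y$ and $y\in\Omega^*$, the restriction $K^*(S(y))\to K^*(S[y])$ is an isomorphism.
\end{lem}

\begin{proof}
Every proper face of a cone lies in a proper exposed face. So there is a chain of faces $\Omega^*=E_0\supset\dots\supset E_m=F_y$ with $E_{i+1}=E_i\cap v_i^\perp$ and $v_i\in E_i^*$. Let $T_i=S(y)\cap Y^{E_i}$. It suffices to show that $K^*(T_i)\to K^*(T_{i+1})$ is bijective.

Let $A\in T_i$ and $t\geq0$. Since $-v_i\in\rec A$, we have $0\in A+tv_i$. Since $v_i\perp y$, we have $\sigma_{A+tv_i}(y)=0$. So translation by $tv_i$ maps $T_i$ into itself, and this map is homotopic to the identity. It is also a homeomorphism onto its image. Hence the compact sets $T_i+kv_i$, $k\in\mathbb N$, decrease, and their inclusions into $T_i$ are homotopy equivalences.

An element $A\in T_i$ lies in all these sets if and only if $kv_i\in A$ for all $k$, that is, if and only if $v_i\in\rec A$. This means that $(v_i:\cdot)\leq0$ on $\dom\sigma_A\subset E_i$, or equivalently, that $\dom\sigma_A\subset E_{i+1}$. Thus $\bigcap_k(T_i+kv_i)=T_{i+1}$, and continuity of $K$-theory completes the proof.
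\end{proof}

\begin{proof}[Proof of Proposition \ref{VB}]
By Lemma \ref{flow}, the proper map $\Phi:S\cap\Phi^{-1}(T)\to T$ satisfies the hypothesis of Lemma \ref{bisect} (ii).
\end{proof}

\subsection{Vanishing and the Fredholm Index}

\begin{lem}\label{point}
We have $Y[y]=\{-F_y^*\}$ if $P$ is compact, or if $y$ is an interior point of $\Omega^*$, or if $\dim F_y\leq1$.
\end{lem}

\begin{proof}
By Nica's theorem, $-F_y^*\in Y[y]$. Any $A\in Y[y]$ contains $-F_y^*$. In the first two cases, Lemma \ref{normal} with $a=0$ gives the reverse inclusion. In the third case, $\sigma_A$ is zero on $F_y=\R_{\geq0}y$ and infinite elsewhere, and this determines $A$.
\end{proof}

We also note that
\begin{equation}\label{conezero}
K_c^*(F)=0\qquad\text{for every non-zero face }F\in P\ .
\end{equation}
Indeed, for $0\neq w\in F$, the endomorphisms $f\mapsto f(\cdot+tw)$ of $\Ct_0(F)$ tend to zero pointwise as $t\to\infty$, because $F$ is pointed.

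\begin{proof}[Proof of Theorem \ref{A} (iii)]
Let $O$ be the interior of $\Omega^*$. By Lemma \ref{normal}, $\Phi^{-1}(y)=\{-y-\Omega\}$ for $y\in O$. So $\Phi^{-1}(O)$ is a non-empty open convex subset of $Y_0\cong X$, and $\Phi^*$ restricts to a morphism $\Ct_0(O)\to\Ct_0(Y_0)$ which is bijective on $K$-theory. Its composite with the inclusion into $\Ct_0(Y)$ factors through $\Ct_0(\Omega^*)$. By \eqref{conezero}, the map $K_c^*(Y_0)\to K_c^*(Y)$ is therefore zero. By \eqref{thom}, so is $K_0(\K)\to K_0(\W(\Omega))$. The six-term sequence gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} (ii)]
Proposition \ref{VB}, Lemma \ref{point} and \eqref{conezero} give $K_c^*(Y)\cong K_c^*(\Omega^*)=0$. So $K_*(\W(\Omega))=0$ by \eqref{thom}, and the index map is bijective. Separable type I algebras belong to the UCT class, and algebras in this class with isomorphic $K$-groups are $KK$-equivalent \cite{RSch}. Hence $\W(\Omega)$ is $KK$-equivalent to $0$.
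\end{proof}

\section{Cones with a Non-Compact Space of Faces}

\subsection{Slowly Varying Profiles}

Let $n\geq4$ and $\I=[-1,1]$. We write the points of $\R^{n-1}$ as $(s,r,z)\in\R\times\R^{n-3}\times\R$. A \emph{profile} is a continuous function $\psi:\I\times(\R^{n-3}\setminus0)\to[1,3]$, continuously differentiable in $r$, with the following properties.
\begin{itemize}
\item[(P1)] We have $|r|\,|\nabla_r\psi(s,r)|\to0$ as $r\to0$, uniformly in $s$.
\item[(P2)] The function $g(s,r)=|r|^2/\psi(s,r)$, with $g(s,0)=0$, is strictly convex on every segment not contained in $\{r=0\}$.
\end{itemize}
Its \emph{limit set} $C_\psi$ consists of the uniform limits of sequences $\psi(\cdot,\alpha_k)$ with $\alpha_k\to0$. To a profile we associate the convex body
\[
\Delta=\{(s,r,z)\mid s^2+|r|^2+z^2\leq1\,,\ z\geq g(s,r)\}
\]
and the cone $\Omega=\Omega_\psi\subset\R^n$ whose dual is $\Omega^*=\R_{\geq0}(\Delta\times\{1\})$.

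We identify $\I$ with the face $\Delta\cap\{z=0\}=\I\times0\times0$, and denote by $G$ the corresponding two-dimensional face of $\Omega^*$. A boundary point of $\Delta$ outside $\I$ lies on the unit sphere, or on the graph of $g$ over $\{r\neq0\}$. In both cases it is an extreme point. Hence
\begin{equation}\label{offG}
\text{every }y\in\Omega^*\setminus G\text{ is an interior point or spans an extreme ray.}
\end{equation}

Let $\mathcal D$ be the convex set of all $\phi\in\Ct^2(\I)$ with $1\leq\phi\leq3$ and $\phi''<0$ on $\I$. Any polygonal path in $\mathcal D$ yields a profile, if it is traversed slowly enough.

\begin{lem}\label{profiles}
For every sequence $(\phi_m)_{m\geq0}$ in $\mathcal D$, there are a profile $\psi$ and radii $1=\rho_0>\rho_1>\dots\to0$ with the following properties. The function $\psi(\cdot,r)$ equals $\phi_0$ for $|r|\geq1$, equals $\phi_m$ for $|r|=\rho_m$, and lies on the segment $[\phi_m,\phi_{m+1}]$ for $\rho_{m+1}\leq|r|\leq\rho_m$.
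\end{lem}

\begin{proof}
Fix a smooth $\chi:[0,1]\to[0,1]$ which is $0$ near $0$ and $1$ near $1$. Let $\rho_{m+1}=e^{-N_m}\rho_m$, with $N_m\geq m+1$ to be chosen. For $\rho=|r|\in[\rho_{m+1},\rho_m]$, put
\[
\psi=\phi_m+\chi\bigl(N_m^{-1}\log(\rho_m/\rho)\bigr)\,(\phi_{m+1}-\phi_m)\ ,
\]
and put $\psi=\phi_0$ for $\rho\geq1$. Then (P1) holds, since $|\phi_{m+1}-\phi_m|\leq2$ and $N_m\to\infty$.

First regard $g=\rho^2w$, where $w=1/\psi$, as a function of $(s,\rho)$. With $D=\rho\,\partial_\rho$,
\begin{equation}\label{hessian}
\begin{pmatrix}\rho^{-2}g_{ss}&\rho^{-1}g_{s\rho}\\ \rho^{-1}g_{s\rho}&g_{\rho\rho}\end{pmatrix}
=\begin{pmatrix}w_{ss}&2w_s\\2w_s&2w\end{pmatrix}
+\begin{pmatrix}0&Dw_s\\Dw_s&3Dw+D^2w\end{pmatrix}\ .
\end{equation}
The first matrix on the right has determinant $-2\psi_{ss}/\psi^3>0$, and $w>0$. By compactness, it is positive definite uniformly for $s\in\I$ and $\psi(\cdot,\rho)\in[\phi_m,\phi_{m+1}]$. The second matrix is $O(1/N_m)$, with a constant depending only on $\phi_m$, $\phi_{m+1}$ and $\chi$. Choose each $N_m$ so large that the sum is positive definite. Then $g$ is strictly convex on every segment in $\I\times[0,\infty)$ not contained in $\{\rho=0\}$. Being positive for $\rho>0$ and zero for $\rho=0$, it is also strictly increasing in $\rho$.

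Now let $(s_t,r_t)$, $0\leq t\leq1$, parametrise a segment not contained in $\{r=0\}$. For $0<t<1$,
\[
g(s_t,|r_t|)\leq g\bigl(s_t,(1-t)|r_0|+t|r_1|\bigr)\leq(1-t)g(s_0,|r_0|)+tg(s_1,|r_1|)\ .
\]
The second inequality is strict unless $(s_0,|r_0|)=(s_1,|r_1|)$, and in that case the first is strict. This proves (P2).
\end{proof}

\subsection{The Compactification over the Distinguished Face}

We identify $A\in Y$ with the lower semicontinuous convex function $f=\sigma_A(\cdot,1):\Delta\to(-\infty,\infty]$. Then $Y_0$ consists of the affine functions, and translations act by adding affine functions. The point $\infty$ is the constant function $\infty$, and $0\in A$ means that $f\geq0$. The set $Y^G$ consists of those $f\in Y$ which are infinite outside $\I$, and we regard these as functions on $\I$.

Recall that $f_k$ \emph{epi-converges} to $f$ if, at each point $q$, we have $\liminf f_k(q_k)\geq f(q)$ for all sequences $q_k\to q$, and $f_k(q_k)\to f(q)$ for at least one. An increasing sequence of lower semicontinuous functions epi-converges to its supremum. We need three further facts.
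\begin{itemize}
\item[(E1)] Convergence in $Y$ is epi-convergence on $\Delta$, and $Y$ contains every epi-limit $f:\Delta\to(-\infty,\infty]$ of its elements. By homogeneity and the compactness of $\Delta$, this follows from Wijsman's theorem: non-empty closed convex sets converge to another such set if and only if the support functions epi-converge \cite[Th.~11.34]{RW}.
\item[(E2)] Let $\Delta_s$ be the slice of $\Delta$ over $s\in\I$, and $f^\flat(s)=\min_{\Delta_s}f$. If $f_k$ epi-converges to $f$, then $f_k^\flat$ epi-converges to $f^\flat$. This follows from the definition and the compactness of $\Delta$. Note that $f^\flat=f$ for $f\in Y^G$.
\item[(E3)] For convex functions on $\I$, epi-convergence implies pointwise convergence in the interior of the domain of the limit. Conversely, pointwise convergence on $(-1,1)$ to a function which is finite and continuous on $\I$ implies epi-convergence to it \cite[Th.~7.17]{RW}.
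\end{itemize}

Let $H$ be the set of functions
\[
\phi(s)=\frac52-s^2+\sum_{m=1}^\infty\frac{\xi_m\,s^{m+2}}{4^m(m+2)^2}\ ,\qquad0\leq\xi_m\leq1\ .
\]
They satisfy $1\leq\phi\leq3$ and $\phi''\leq-5/3$. So $H$ is a convex subset of $\mathcal D$. In the uniform topology, it is homeomorphic to the Hilbert cube. We call $\psi$ an \emph{$H$-profile} if $\psi(\cdot,r)\in H$ for all $r\neq0$. In this case, $C_\psi$ is a non-empty compact subset of $H$.

\begin{prop}\label{limits}
Let $\psi$ be a profile, and let
\[
\mathcal R=\{\ell-t\phi\mid\ell\text{ affine on }\I\,,\ t\geq0\,,\ \phi\in C_\psi\}\ .
\]
\begin{enumerate}
\item We have $\mathcal R\subset Y^G$.
\item If $\psi$ is an $H$-profile, then $Y^G$ consists of $\mathcal R$ and of all functions $\I\to(-\infty,\infty]$ which are finite at no more than one point.
\end{enumerate}
\end{prop}

The proof rests on the following asymptotic formula.

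\begin{lem}\label{asymp}
For fixed $s\in(-1,1)$, as $\alpha\to0$ in $\R^{n-3}\setminus0$,
\[
\min_{\Delta_s}\bigl(z-(\alpha:r)\bigr)=-\tfrac14|\alpha|^2\bigl(\psi(s,\alpha)+o(1)\bigr)\ .
\]
\end{lem}

\begin{proof}
First minimise subject only to $z\geq g(s,r)$. With $r=|\alpha|u$ and $\hat\alpha=\alpha/|\alpha|$, the result is $|\alpha|^2$ times the minimum of
\[
|u|^2/\psi(s,|\alpha|u)-(\hat\alpha:u)\ .
\]
At $u=\hat\alpha/2$, this expression is at most $-1/4$. So its minimum is attained in the convex set $\{|u|\leq3\,,\ (\hat\alpha:u)\geq1/4\}$. This set contains $\hat\alpha$, and (P1) shows that $\psi(s,|\alpha|u)=\psi(s,\alpha)+o(1)$ uniformly on it. It also contains $\psi(s,\alpha)\hat\alpha/2$, where $|u|^2/\psi(s,\alpha)-(\hat\alpha:u)$ takes its minimum $-\psi(s,\alpha)/4$. This gives the stated value. The minimising points have $|r|\leq3|\alpha|$ and $z\leq9|\alpha|^2$, so they lie in $\Delta_s$ for small $\alpha$.
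\end{proof}

\begin{proof}[Proof of Proposition \ref{limits}]
(i) Let $\alpha_k\to0$ and $\psi(\cdot,\alpha_k)\to\phi$. Consider the affine functions $f_k=4|\alpha_k|^{-2}(z-(\alpha_k:r))$. On $\Delta$, we have $z\geq z/2+|r|^2/6$, and therefore
\[
f_k\geq2|\alpha_k|^{-2}z-6\ .
\]
The set $\{f\in Y\mid f\geq-6\}$ is compact, since the corresponding convex sets have a point in common. So a subsequence converges to some $f\in Y$, and the inequality shows that $f\in Y^G$. By Lemma \ref{asymp}, $f_k^\flat\to-\phi$ pointwise on $(-1,1)$. Hence $f=-\phi$, by (E2) and (E3). Finally, $Y^G$ is closed, and is stable under positive multiples and the addition of affine functions.

(ii) For $\phi\in C_\psi$ and $s_0\in\I$, the function
\begin{equation}\label{tangent}
d_{\phi,s_0}(s)=\phi(s_0)+\phi'(s_0)(s-s_0)-\phi(s)
\end{equation}
lies in $\mathcal R$, vanishes at $s_0$, and is positive elsewhere. Letting $t\to\infty$ in $c+t\,d_{\phi,s_0}$, we see that $Y^G$ contains every function which is finite only at $s_0$. It also contains $\infty$.

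Conversely, let $f\in Y^G$ be finite on a non-empty open interval $J\subset(-1,1)$. Write $f$ as the limit of affine functions
\[
f_k=\lambda_kz-(a_k:r)+b_ks+c_k\ .
\]
By (E2) and (E3), $f_k^\flat\to f$ pointwise on $J$. Fix $s_0\in J$. As $f$ is infinite outside $\I$, any sequence of minimisers of $f_k$ on $\Delta_{s_0}$ tends to $(s_0,0,0)$. In particular, $(\lambda_k,a_k)\neq0$ for large $k$, and every cluster point $(\lambda,a)$ of the normalised vectors $(\lambda_k,a_k)/|(\lambda_k,a_k)|$ satisfies $\lambda z-(a:r)\geq0$ on $\Delta_{s_0}$. This slice contains $(s_0,r,|r|^2)$ for all small $r$, so $a=0$ and $\lambda=1$. Thus $\lambda_k>0$ eventually, and $\alpha_k=a_k/\lambda_k\to0$.

Put $t_k=\lambda_k|\alpha_k|^2/4$. Since $H$ is compact, we may pass to a subsequence along which either $\alpha_k=0$, or $\psi(\cdot,\alpha_k)$ converges. In both cases, using Lemma \ref{asymp} in the second, there is $\phi\in C_\psi$ such that
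\[
f_k^\flat(s)=-t_k\bigl(\phi(s)+o(1)\bigr)+b_ks+c_k\qquad\text{for each }s\in(-1,1)\ .
\]
Take the second difference at three equally spaced points of $J$. As $\phi$ is strictly concave, we find that $t_k$ has a finite limit $t\geq0$. Evaluation at two points of $J$ now shows that $b_k$ and $c_k$ converge. So $f_k^\flat$ converges on $(-1,1)$ to some $\ell-t\phi$, and $f=\ell-t\phi$ by (E2) and (E3).
\end{proof}

\subsection{Computation of the $K$-Groups}

\begin{thm}\label{formula}
For every $H$-profile $\psi$, we have $K_i(\W(\Omega_\psi))\cong\widetilde K^{i+n+1}(C_\psi)$.
\end{thm}

\begin{proof}
\emph{Step 1: $K_c^*(Y)\cong K_c^*(Y^G)$.} By \eqref{conezero}, $K_c^*(\Omega^*\setminus G)=0$. By \eqref{offG}, Lemma \ref{point} and Proposition \ref{VB}, it follows that $K_c^*(Y\setminus\Phi^{-1}(G))=0$.

Next, $Y^G$ is closed in $\Phi^{-1}(G)$. For $y\in G$, we have $F_y\subset G$, and hence $Y[y]=Y^G[y]$. By Lemma \ref{flow}, the restriction $K^*(Y(y))\to K^*(Y^G(y))$ is bijective. So all fibres of $\Phi$ on $\Phi^{-1}(G)\setminus Y^G$ have vanishing $K_c^*$. By Lemma \ref{bisect} (i), $K_c^*(\Phi^{-1}(G)\setminus Y^G)=0$. The two vanishing statements give the claim.

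\emph{Step 2: a decomposition of $Y^G$.} By Proposition \ref{limits}, $\mathcal R=Y^G\cap U_{n-1}$, so $\mathcal R$ is open in $Y^G$. Identify the affine functions on $\I$ with $\R^2$. The continuous surjection
\[
\R^2\times[0,\infty)\times C_\psi\to\mathcal R\ ,\qquad(\ell,t,\phi)\mapsto\ell-t\phi\ ,
\]
is proper. Indeed, if $\ell_k-t_k\phi_k$ converges in $\mathcal R$, then it converges at $0$ and $\pm\frac12$, by (E3). Since $\phi_k''\leq-5/3$, the sequence $(t_k)$ is bounded, and then so is $(\ell_k)$. Moreover, $t$ is the coefficient of $s^2$ in the power series of $\ell-t\phi$, and for $t>0$ the other coefficients determine $\phi$ and $\ell$.

Fix $\phi_0\in C_\psi$, and let $S$ be the union of $Y^G\setminus\mathcal R$ and $\{\ell-t\phi_0\mid\ell\in\R^2\,,\ t\geq0\}$. By the above, $S$ is closed and invariant, and
\begin{equation}\label{complement}
Y^G\setminus S\ \text{ is homeomorphic to }\ \R^2\times(0,\infty)\times(C_\psi\setminus\{\phi_0\})\ .
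\end{equation}

\emph{Step 3: $K_c^*(S)=0$.} Let $y\in G$. If $y$ is in the relative boundary of $G$, then $-F_y^*\in Y^G\setminus\mathcal R$, so $S[y]$ is a point by Lemma \ref{point}. Otherwise, $y$ is a positive multiple of $(s_0,0,0,1)$ with $|s_0|<1$. In the notation of \eqref{tangent},
\[
S[y]=\{f\in S\mid f\geq0\,,\ f(s_0)=0\}=\{t\,d_{\phi_0,s_0}\mid0\leq t\leq\infty\}\ ,
\]
where $\infty\cdot0=0$. This is an arc. Since $\Phi(S)\subset G$, Proposition \ref{VB} gives $K_c^*(S)\cong K_c^*(G)=0$.

Steps 1 and 3, together with \eqref{complement}, give $K_c^i(Y)\cong K_c^i(Y^G\setminus S)\cong\widetilde K^{i+1}(C_\psi)$. Now apply \eqref{thom}.
\end{proof}

\begin{exa}\label{explicit}
Let $n=4$, and put
\[
\psi(s,r)=\tfrac52-s^2\quad\text{for }r<0\ ,\qquad\psi(s,r)=\tfrac52-s^2+\tfrac1{36}s^3\quad\text{for }r>0\ .
\]
Condition (P1) is trivial. By \eqref{hessian}, $g$ is strictly convex on each side of $\{r=0\}$. On a segment crossing $\{r=0\}$, it takes its minimum at the crossing point, so (P2) holds. Thus $\psi$ is an $H$-profile whose limit set has two points. The cone $\Omega_\psi\subset\R^4$ is semi-algebraic, and
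\[
K_0(\W(\Omega_\psi))=0\ ,\qquad K_1(\W(\Omega_\psi))\cong\Z\ .
\]
By Theorem \ref{A} (iii), $K_1(\W(\Omega_\psi)/\K)\cong\Z^2$. So for this cone, the index does not determine the $K$-theory class of a Fredholm Wiener--Hopf system.
\end{exa}

\begin{proof}[Proof of Theorem \ref{C} (i)]
We first recall the standard construction of a compact connected metrisable space with prescribed countable reduced $K$-groups; compare \cite{RSch}. Present a countable Abelian group $\Gamma$ as the cokernel of an injection $a:\Z^{(M)}\to\Z^{(N)}$, with $M$ and $N$ countable. For each $\nu\in N$, choose disjoint open intervals in $\{\nu\}\times\R$, taking $|a_{\nu\mu}|$ of them for each $\mu\in M$. Map these homeomorphically onto $\{\mu\}\times\R$, with orientation given by the sign of $a_{\nu\mu}$. This is a proper map from an open subset of $N\times\R$ to $M\times\R$. It defines a morphism $\Ct_0(M\times\R)\to\Ct_0(N\times\R)$ which induces $a$ on $K_1$. The mapping cone is commutative, with $K_0=\Gamma$ and $K_1=0$. By suspensions and direct sums, any pair of countable Abelian groups is $K_c^*(T\times\R)$ for some second countable locally compact space $T$. The one-point compactification $C$ of $T\times\R$ is connected and metrisable.

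Choose such a space $C$ with $\widetilde K^{i+n+1}(C)\cong G_i$, and embed it in the Hilbert cube $H$. Since $C$ is compact and connected, for each $k$ there is a finite sequence in $C$ which starts and ends at a fixed base point, has steps of length less than $1/k$, and is $1/k$-dense. Concatenate these sequences. We obtain $(\phi_m)$ in $C$ such that $\|\phi_{m+1}-\phi_m\|_\infty\to0$ and every tail is dense in $C$. Lemma \ref{profiles} then gives an $H$-profile with $C_\psi=C$, and Theorem \ref{formula} gives the required $K$-groups. The statement on $KK$-equivalence follows from \cite{RSch}, because $\W(\Omega_\psi)$ is separable and of type I.
\end{proof}

\subsection{A Wiener--Hopf Algebra which is not Solvable}

We now let the profile run through all of $\mathcal D$. The point is that a convex function with a very sharp corner has translates close to its left part, and other translates close to its right part. The orbits of these two parts then cannot be separated.

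\begin{proof}[Proof of Theorem \ref{C} (ii)]
Apply Lemma \ref{profiles} to a sequence all of whose tails are uniformly dense in $\mathcal D$, and let $\Omega=\Omega_\psi$. Then $\mathcal D\subset C_\psi$. If $f\in\Ct^2(\I)$ and $f''>0$, then $2-f/t\in\mathcal D$ for large $t$, so $f\in Y^G$ by Proposition \ref{limits} (i). By uniform approximation, $Y^G$ contains all continuous convex functions $\I\to\R$.

In this proof, intervals are compact and non-degenerate. For an interval $J\subset\I$, let $\mathcal T(J)$ be the set of functions which are finite, continuous and convex on some subinterval of $J$, and infinite elsewhere. For $f\in\mathcal T(J)$, the functions
\[
f^{(k)}(s)=\min_{s'\in\I}\bigl(f(s')+k|s-s'|\bigr)
\]
are continuous and convex on $\I$. They increase to $f$, and $\min f\leq f^{(k)}\leq\min f+2k$. In particular, $\mathcal T(J)\subset Y^G$.

Suppose that $\W(\Omega)$ has a finite composition series whose subquotients have Hausdorff spectrum. Pull back the corresponding open subsets of the spectrum along the continuous map which sends $A$ to the class of $(A,0)$. By Theorem \ref{A} (ii), we obtain open invariant sets $\varnothing=V_0\subset\dots\subset V_N=Y$ with the following property:
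\begin{equation}\label{hausdorff}
\text{if }A_k,A,A'\in V_i\setminus V_{i-1}\,,\ A_k\to A\text{ and }A_k+x_k\to A'\,,\text{ then $A'$ is a translate of $A$.}
\end{equation}

Let $i(J)$ be the least $i$ such that $V_i$ meets $\mathcal T(J)$. This number cannot decrease when $J$ shrinks. Choose $J$ such that $i=i(J)$ is maximal. Then $\mathcal T(J)$ is disjoint from $V_{i-1}$, and $\mathcal T(J')$ meets $V_i$ for every subinterval $J'\subset J$. Take a point $s_0$ and subintervals $J_0,J_1\subset J$ with $\max J_0<s_0<\min J_1$. Choose $f_0\in\mathcal T(J_0)\cap V_i$ and $f_1\in\mathcal T(J_1)\cap V_i$. Let $\ell_k(s)=k^2(s-s_0)$, and define $g_k\in\mathcal T(J)$ by
\[
g_k=\max\bigl(f_0^{(k)},\ f_1^{(k)}+\ell_k\bigr)\ \text{ on }J\ ,\qquad g_k=\infty\ \text{ outside }J\ .
\]
We have $f_1^{(k)}+\ell_k\to-\infty$ uniformly on $J_0$, and $f_0^{(k)}-\ell_k\to-\infty$ uniformly on $J_1$. Therefore, for large $k$,
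\[
f_0^{(k)}\leq g_k\leq f_0\qquad\text{and}\qquad f_1^{(k)}\leq g_k-\ell_k\leq f_1\ .
\]
Hence $g_k\to f_0$ and $g_k-\ell_k\to f_1$ in $Y$. As $V_i$ is open, $g_k\in V_i\setminus V_{i-1}$ for large $k$. By \eqref{hausdorff}, $f_1$ is the sum of $f_0$ and an affine function. This is impossible, since their domains are non-empty and disjoint.
\end{proof}

\begin{rem}
For this cone, Proposition \ref{local} shows that some stratum $Y_j$ has no global centre. So the local form of Theorem \ref{A} (i) cannot be replaced by a global one, whichever finite composition series is chosen.
\end{rem}

\end{document}
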